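# Global convergence to exact synchrony in nonidentical pulse coupled oscillators with unknown delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic pulse coupling rule, acting on both phase and frequency, under which oscillators with arbitrary clock rates converge to exact synchrony from every initial state, on every strongly connected aperiodic graph, and for every common delay. The rule contains no information about the graph, the rates or the delay. When rough bounds on these are available, a two variable version converges in polynomial time and tolerates variable delays.

---

Fireflies, cardiac pacemaker cells and radio sensors all keep a common time by exchanging brief, featureless pulses [1–3]. Mirollo and Strogatz proved that such pulse coupled oscillators (PCOs) synchronize from almost every state when they are identical, coupled all to all and free of delay [1]. Real networks have none of these properties. Nishimura and Friedman handled delays on general aperiodic graphs, for identical oscillators that start within at most half a cycle of each other [4]. They later treated random initial phases on graphs of logarithmic degree, and noted that global convergence with delays was not known even for oscillators with memory [5]. The global results obtained since then use random pulses [6], or assume no delay [7,8], or need bounds on the size and delay and reach only approximate synchrony [9]. For nonidentical oscillators with delay, Nishimura obtained exact synchrony by frequency adjustment, under a separation of time scales and from a restricted set of initial states [10].

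Here we show that one deterministic rule synchronizes nonidentical oscillators exactly, from every state, on every strongly connected aperiodic graph and for every value of the delay. The guiding idea is that oscillators with no common unit of time can use the unknown delay as one.

Several ingredients have earlier sources. Relaying pulses outside a refractory window is the mechanism of [8,9], and the spreading of an extreme firing time along walks is that of [4]. Period tracking appears in Ermentrout's firefly model [2] and in phase locked loops [11]. A period that lengthens when errors are seen has been used for processors that exchange clock values in synchronous rounds [12], and raising a parameter until the accumulated error stops growing is a classical device of adaptive control [13].

The setting is as follows. There are $n$ oscillators on a strongly connected directed graph $G$, with loops allowed. The graph is aperiodic, meaning that the lengths of its closed walks have greatest common divisor $1$. There is then an integer $d\le n^2$ such that every ordered pair of nodes is joined by a walk of length exactly $d$ [14]. A pulse reaches all successors of its sender after a delay $\tau>0$, and carries no other information. Oscillator $j$ has its own clock, which runs at a constant rate $r_j>0$. No oscillator knows $G$, $\tau$ or any of the rates.

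It is easiest to start with a rule that has a fixed parameter $K>2$. Put $\alpha=K^{-3}$. Each oscillator has a timer $z$, which advances at its clock rate, and a period $p\in[K^2,K^4]$. Its phase is $z/p$.

1. When $z$ reaches $(1-\alpha)p$, the oscillator fires. We call this firing *spontaneous*.
2. A pulse that arrives while $z\le K$ is ignored.
3. A pulse that arrives while $z>K$ *resets* the oscillator:
$$p\to p+(z-p)/K,\qquad z\to0,$$
with the new $p$ clipped to $[K^2,K^4]$. If the pulse arrives while $z<(1-\alpha)p$, the oscillator also fires. We call this firing *forced*.
4. If $z$ reaches $p+K$, the oscillator *times out* and resets as though a pulse had arrived.

At any one instant, rule 1 is applied first, then arriving pulses one at a time, then rule 4. An initial state consists of any values $p\in[K^2,K^4]$ and $z\in[0,p+K)$, together with any finite set of pulses already en route.

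Thus an oscillator learns the interval between the pulses it accepts, and fires early by a fraction $\alpha$ of that interval. If the common interval is $P$, each oscillator fires a real time $\alpha P$ early, whatever its clock rate. The network then adjusts $P$ until $\alpha P=\tau$.

**Theorem 1.** *Let $\Lambda\ge10$ be an upper bound for $n$, $\tau$, $1/\tau$ and all $r_j$ and $1/r_j$, and let $K\ge\Lambda^5$. Let each pulse on each edge have an arbitrary delay in $[\tau,\tau+u]$, where $0\le u\le\tau$. From every initial state, by time $K^5$ the firings fall into successive volleys in which every oscillator fires once. With $k_0=\lceil K^5\rceil$, the firing times in volley $k_0+k$ differ by at most*
$$5du+K^6\Big(1-\frac1{2K}\Big)^k .$$
*If $u=0$, the interval between volleys converges to $K^3\tau$.*

For later use, the proof allows a forced firing to be followed by a second pulse, sent when the timer next reads $1/K$. This pulse does not count as a firing. All pulses from a firing then arrive within time $\sigma=3\Lambda$, and all pulses inherited from the initial state arrive by time $\sigma$.

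A *cycle* runs from one reset to the next. It contains exactly one firing, if a forced firing is counted in the cycle that it ends. On the oscillator's own clock a cycle lasts at most $2K^4$, and it ends at most $\alpha p+K\le2K$ after its firing. Call an oscillator *ready* if $K<z<(1-\alpha)p$. The rules give three facts in real time.

- **(a)** Two firings of one oscillator are more than $K/\Lambda$ apart. If the later one is spontaneous, they are more than $L=K^2/(2\Lambda)$ apart.
- **(b)** Each oscillator fires in every closed interval of length $4K^4\Lambda$.
- **(c)** An oscillator that is not ready at a time $t>3K\Lambda$ has fired during $[t-3K\Lambda,t]$.

*First, the network must fall silent.* Take a firing after time $(n+1)\sigma$. If it is forced, pass to the firing that caused it, and repeat. A chain of $n+1$ firings would contain two by the same oscillator within time $n\sigma<K/\Lambda$, contrary to (a). So every such firing occurs at most $n\sigma$ after a spontaneous one.

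By (a), the interval $[3K\Lambda,3K\Lambda+L]$ contains at most $n$ spontaneous firings. It therefore has an open subinterval of length $L/(n+1)\ge25K\Lambda$ with none. Removing the first $n\sigma$ of this subinterval leaves a stretch longer than $4K\Lambda$ with no firing at all.

Let $A$ be the time of the next firing. By (b), $A\le5K^4\Lambda\le K^5$. Just before $A$ no pulse is en route or pending, and by (c) every oscillator is ready. We call such a firing time a *clean start*.

After a clean start, each oscillator stays ready until it fires, so it fires no later than its first incoming pulse. By strong connectivity all have fired by $A+2(n-1)\tau$, and the first pulse reaches $j$ at a time $a_j\in[A+\tau,A+2n\tau]$. Since $n\sigma<K/\Lambda$, no oscillator times out before then, so $j$ is reset at $a_j$. The remaining pulses arrive by $A+n\sigma$ and are ignored. The next firing is spontaneous and comes after $A+L$, when every timer exceeds $K$. It is therefore another clean start, and the volleys continue forever.

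*Next, the clock rates drop out.* Write $g=1/K$, $\theta=1-\alpha$, $\mu=1-K^{-4}$ and $P=K^3\tau$. In volley $k$, let $A(k)$ be the start, and let $t_j(k)$ and $a_j(k)$ be the firing and reset times of $j$. Let $w_j(k)=p_j/r_j$ be its period in real time just after that reset, and put $\delta_j(k)=a_j(k)-A(k)\in[\tau,2n\tau]$. The interval between volleys is
$$I(k)=A(k+1)-A(k)=\min_j\,[\delta_j(k)+\theta w_j(k)].\tag{1}$$
Before clipping, rule 3 reads
$$w_j(k+1)=(1-g)w_j(k)+g\,[I(k)+\delta_j(k+1)-\delta_j(k)].\tag{2}$$
In terms of $v_j=w_j-g\delta_j$ this becomes
$$v_j(k+1)=(1-g)v_j(k)+gI(k)-g^2\delta_j(k).\tag{3}$$

Let $v_-$ and $v_+$ be the least and greatest of the $v_j(k)$. By (1), $\tau+\theta v_-\le I(k)\le3n\tau+\theta v_+$. Since $g\delta_j\le\tau/2$ and $(1-\mu)P=g\tau$, the right side of (3) lies between
$$\mu v_-+(1-\mu)P/2\qquad\text{and}\qquad\mu v_++(1-\mu)3nP .$$
The allowed range of $w_j$ contains $[P/10,10nP]$, so clipping can only bring $v_j$ closer to the interval $[P/2,3nP]$. Hence the greatest distance of any $v_j$ from this interval shrinks by a factor $\mu$ in each volley. It starts below $K^5$, and from volley $k_0$ on it is below $K^5e^{-K}<\tau$. From then on no clipping occurs, and (2) and (3) hold exactly. We now count volleys from $k_0$.

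*Finally, the volleys narrow.* Let $S(k)=\max_jt_j(k)-A(k)$ and $X(k)=v_+-v_-$. The $\delta_j$ differ from each other by at most $S+u$, and the $w_j$ by at most $X+g(S+u)$. Equation (3) gives
$$X(k+1)\le(1-g)X(k)+g^2[S(k)+u].\tag{4}$$
For each edge $i\to j$,
$$t_j(k+1)\le t_i(k)+\tau+u+\theta\max w(k),\qquad A(k+1)\ge A(k)+\tau+\theta\min w(k).$$
Subtract these, and apply the result along a walk of length $d$ from the first oscillator of volley $k$ to any other. This gives
$$S(k+d)\le\sum_{l=k}^{k+d-1}[\,2u+X(l)+gS(l)\,].\tag{5}$$

Put $\lambda=1-g/2$. Since $gd\le1/4$, we have $\lambda^d\ge7/8$. We claim that
$$S(k)\le5du+K^6\lambda^k,\qquad X(k)\le g\,(6du+2K^6\lambda^k).\tag{6}$$
The first bound holds for $k<d$ because $S\le2n\tau$. The second holds for $k=0$ because $X(0)\le4nP$. Substituting (6) into (4) gives the bound on $X(k+1)$. Substituting it into (5) gives
$$S(k+d)\le(2+11gd)\,du+3gdK^6\lambda^k\le5du+K^6\lambda^{k+d}.$$
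So (6) follows by induction.

Now let $u=0$. Then $0\le\delta_j-\tau\le S$, and (1) and (6) give
$$a_j(k+1)-a_j(k)=\tau+\theta w_j(k)+\eta_j(k),\qquad|\eta_j(k)|\le3K^6\lambda^k .$$
By (2), $y=w_j-P$ satisfies $y(k+1)=\mu y(k)+g\eta_j(k)$. Since $|y(0)|\le K^6$ and $\mu-\lambda\ge g/3$, we get $|y(k)|\le10K^6\mu^k$. Thus $I(k)\to P$, which proves Theorem 1. ∎

Two further consequences for $u=0$ will be needed. The prediction error of each oscillator obeys
$$|a_j(k+1)-a_j(k)-w_j(k)|=|\eta_j(k)-\alpha y(k)|\le4K^6\mu^k.\tag{7}$$
Also, each oscillator is due to fire spontaneously within $2K^6\lambda^k$ of $A(k+1)$, while no pulse arrives before $A(k+1)+\tau$. So for $k\ge k_0$, volley $k+1$ has no forced firings.

No fixed $K$ works for all graphs. Take $\tau=r_j=1$ on a directed ring of $n>K^3$ nodes, each with a loop, and give every oscillator the period $p=(\alpha+1/n)^{-1}$. Let each fire $p/n$ after its predecessor. Each then hears its predecessor exactly at $z=p$ and ignores its own pulse, so the wave rotates forever.

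The ignored pulse does, however, reveal that something is wrong. We therefore let each oscillator add up its timing errors and raise its own $K$ when the total becomes large. Each oscillator now also has a *level* $m\in\{0,1,2,\dots\}$, with $K=K_m=\exp(5^m)$, and a *strain* $c\ge0$. We add three rules.

5. Each ignored pulse adds $\min(z,1)$ to $c$. Each reset adds $\min(|z-p|,1)$, evaluated just before the reset.
6. If $c\ge K^7$ after a reset, the oscillator is *promoted*: $m\to m+1$, $c\to0$, and $p$ is clipped to its new range.
7. A forced firing is a *doublet*: a second pulse is sent when the timer next reads $1/K$.

The initial levels, strains and pending second pulses are arbitrary. Rules 1–7 have no free parameter, and they give the main result.

**Theorem 2.** *Let $G$ be any strongly connected aperiodic graph, let the rates $r_j>0$ be arbitrary, and let all pulses have the same delay $\tau>0$. Under rules 1–7, from every initial state, promotions and doublets eventually stop, and the firing times can be numbered so that for all $i$ and $j$*
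$$t_i(k)-t_j(k)\to0,\qquad t_j(k+1)-t_j(k)\to P .$$
*All oscillators end with the same $K$, and $P=\tau/(K^{-3}+\nu)$ for an integer $\nu\ge0$. If $\Lambda$ is as in Theorem 1, and also bounds the initial values of $K$ and the number of pulses initially en route, then the final $K$ is less than $\Lambda^{25}$.*

The danger is that levels could leapfrog forever, since every promotion throws the promoted oscillator out of step with the others. We show that the others always catch up first.

*First, the levels are bounded.* Let $K=K_m$ be the first value of the sequence that is at least $\Lambda^5$, so that $K<\Lambda^{25}$. Suppose that level $m$ is first reached at time $T_1$, and level $m+1$ at time $T_2$. Oscillators enter level $m$ with no strain, so one of them gains strain $K^7$ during $[T_1,T_2]$. We show that this is impossible.

At any level an oscillator sends at most $2\Lambda T$ pulses, and times out at most $\Lambda T$ times, in an interval of length $T\ge1$. Allowing for the initial pulses as well,
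$$\text{an oscillator gains strain at most }3\Lambda^2T\text{ in time }T\ge1.\tag{8}$$
Call an oscillator *low* if its level is below $m$. Its parameter is then at most $K^{1/5}$, so by (b) it fires in every closed interval of length $4K\Lambda$. Before $T_2$, fact (c) holds with the present $K$ for all oscillators, low or not.

Let $T_3$ be the first time at which no oscillator is low, or $T_2$ if that is earlier. Put $B=3\Lambda^2K$ and cut $[T_1,T_3)$ into windows of length $6B$. At most $nm$ windows contain a promotion. Consider a complete window $[s,s+6B)$ that contains none. By strong connectivity there is an edge $i\to j$ with $i$ at level $m$ and $j$ low, and there is a path from $j$ back to $i$.

If an oscillator on this path fires, the next one is either forced to fire or is not ready. By (c), in both cases it has a firing within $3K\Lambda$ of the first. Now $j$ fires within $2K\Lambda$ of each of the times $s+2B$ and $s+4B$. Following the path, which has at most $n-1$ edges, we find that $i$ fires in $(s+B,s+3B)$ and again in $(s+3B,s+5B)$. These firings are less than $4B<L$ apart. By (a) the later one is forced, so it is a doublet.

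On the clock of $j$, the two pulses of this doublet are separated by $\varepsilon=r_j/(r_iK)$, where $1/(\Lambda^2K)\le\varepsilon<1$. If the first is ignored at $z\ge1$, it adds $1$ to the strain of $j$. Otherwise it leaves $j$ with $z<1$. The second then arrives at $z+\varepsilon<2$, is ignored, and adds at least $\varepsilon$. In either case $j$ gains at least $1/(\Lambda^2K)$.

Oscillator $j$ is reset again before the window ends and is not promoted, so its strain is still below $K^{7/5}$. A given oscillator at a given low level can therefore play the role of $j$ in at most $\Lambda^2K^{12/5}$ windows. Counting all the windows gives
$$T_3-T_1\le6B\,[\,nm(\Lambda^2K^{12/5}+1)+1\,]\le20mK^{22/5}\le K^5,$$
where we used $\Lambda^5\le K$, $m\le\ln K$ and $K\ge10^5$.

From $T_3$ until $T_2$ all oscillators share the parameter $K$, so the network follows a solution covered by Theorem 1 with $u=0$. Volleys begin within a further time $K^5$. By (8), the strain that an oscillator gains from $T_1$ until then is at most $6\Lambda^2K^5\le K^6$.

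Each of the first $2k_0+1$ volleys adds at most $2n$. After those there are no doublets, and by (6) and (7) all the remaining volleys together add at most
$$\sum_{k\ge k_0}\Lambda(n+4)K^6\mu^k\le2\Lambda^2K^{10}e^{-K}<1 .$$
The total is at most $2K^6<K^7$, a contradiction. So no oscillator passes level $m$.

*Next, bounded levels force a common period.* The oscillators may stop at different levels, too low for Theorem 1 to apply, so a separate argument is needed. Let $\alpha_j$ be the final value of $\alpha$ at oscillator $j$.

After its last promotion, each oscillator gains only finite strain. A timeout adds $1$, and a forced firing adds at least $\min(\alpha p,1)\ge1/K$, with the oscillator's own $K$. So timeouts, forced firings and doublets all stop. The errors $|z-p|$ at resets are summable, so $p_j/r_j$ converges to some $P_j>0$. The intervals between resets of $j$, and between its firings, tend to $P_j$. The time from a firing to the following reset tends to $\alpha_jP_j$.

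Finite strain also forces $z\to0$ at ignored pulses. Hence, on any edge $i\to j$, each pulse arrives either at a reset of $j$ or a vanishing time after one. Consecutive pulses from $i$ must eventually belong to different resets, so $P_i\ge P_j$. By strong connectivity all the $P_j$ equal one value $P$. Consecutive pulses then belong to consecutive resets, so there is an integer $\nu_{ij}$ with
$$t_j(k)-t_i(k)\to\tau-\alpha_jP-\nu_{ij}P .\tag{9}$$

*Finally, aperiodicity removes the offsets.* Let $C$ be a closed walk of length $\ell(C)$, and let $N_l(C)$ be the number of its steps that end at an oscillator of final level $l$. Summing (9) around $C$ gives
$$\ell(C)\,\tau/P\equiv\sum_lN_l(C)K_l^{-3}\pmod 1.\tag{10}$$
Some integer combination of the lengths $\ell(C)$ equals $1$. Therefore $\tau/P\equiv\sum_lq_lK_l^{-3}\pmod 1$ for some integers $q_l$, finitely many of them nonzero.

Substitute this into (10) for a closed walk through every node. The numbers $1,K_0^{-3},K_1^{-3},\dots$ are distinct integer powers of $e$, so they are linearly independent over the rationals, because $e$ is transcendental [15]. Hence $N_l(C)=q_l\,\ell(C)$ for every $l$. Each $N_l(C)$ is thus $0$ or $\ell(C)$, so all oscillators have the same final level and the same $\alpha$.

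It follows that $\tau/P=\alpha+\nu$ for an integer $\nu\ge0$. Every limit in (9) is now a multiple of $P$, and renumbering the firings of each oscillator makes all these limits zero. This proves Theorem 2. ∎

The case $\nu>0$ requires a final period shorter than the delay. Otherwise $P=K^3\tau$.

Neither the common delay nor aperiodicity can be dropped, even with a different rule. If the delays on different edges may differ, shift the whole history of one oscillator later by a small amount. Lengthen its incoming delays and shorten its outgoing delays by that amount. No oscillator can tell the two solutions apart, and they cannot both be synchronous. This is the shifting argument of [16].

If instead $G$ has period $h>1$, its nodes fall into classes $0,\dots,h-1$, with every edge leading to the next class modulo $h$. Take any synchronous solution of period $P$ and shift class $l$ later by $lP/h$. The result is a solution with common delay $\tau+P/h$ that never synchronizes.

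For sensor networks, Theorem 1 is the more practical statement. It needs two variables per node and only rough bounds on the size, the delay and the clock rates. Since the initial state is arbitrary, the network recovers from any transient fault, and from any one-time change of topology that preserves the hypotheses. On an undirected graph with a loop at every node, $d$ can be taken to be the diameter. The limiting error $5du$ is then within a constant factor of the lower bound $du/2$ for clock synchronization with delay uncertainty $u$ [17].

Rules 1–4 may also be of biological interest. Some fireflies are known to adjust their frequency and to flash with almost no lag [2]. Theorem 1 shows that such adjustment, combined with a refractory period and anticipation by a fixed fraction of the cycle, can cancel a delay whose value is never supplied to the oscillators.

The generality of Theorem 2 has costs. The final period grows polynomially with the network, with an exponent that we have not tried to reduce, and we give no bound on the convergence time. The graph is fixed, whereas the local theorem of [4] allows it to change every period. Persistent variation in the delays can keep adding strain, so in that case $K$ should be held fixed as in Theorem 1. The level is also not bounded uniformly over all networks. For processors working in synchronous rounds, memory that grows with the network is known to be unavoidable [18].

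In summary, delay, unequal frequencies and unknown topology do not together prevent global convergence of deterministic PCOs. Oscillators that track their period, fire slightly early and slow down when errors accumulate reach exact synchrony from every state on every strongly connected aperiodic graph.
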